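\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T^3}
\newcommand{\I}{\mathbb I}
\newcommand{\n}{\mathbf n}
\newcommand{\D}{\mathcal D}
\newcommand{\V}{\mathcal V}
\newcommand{\J}{\mathcal J}
\newcommand{\va}{\varepsilon}
\newcommand{\di}{\operatorname{div}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\pf}{\noindent{\bf Proof.\quad}}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\step}[1]{\smallskip\noindent{\it #1}}

\begin{document}
\title{Global weak solutions of the compressible nematic liquid crystal flow in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}
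\maketitle

\begin{abstract}
We prove that the simplified Ericksen-Leslie system for compressible nematic liquid crystals has a global weak solution on the three-dimensional torus, for all smooth initial data without vacuum and every adiabatic exponent $\gamma>1$. There is no restriction on the size of the data or on the image of the director, and the Ericksen stress carries no defect measure. The solution continues the classical one. It satisfies an energy inequality that contains the viscous dissipation, but not the dissipation of the director. We first show that arbitrarily small forces prevent blow up, and then remove these forces by convex integration.
\end{abstract}

\section{Introduction}

A nematic liquid crystal is a fluid whose rod-like molecules have a preferred local direction but no positional order. Its hydrodynamics is described by the theory of Ericksen \cite{E} and Leslie \cite{Le}. Lin \cite{Lin} proposed a simplified model, which couples the Navier-Stokes equation with the heat flow of harmonic maps into $S^2$. We consider its compressible version on $\T=\R^3/\mathbb Z^3$:
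\begin{align}
\rho_t+\di(\rho u)&=0,\label{e1}\\
(\rho u)_t+\di(\rho u\otimes u)+\nabla P(\rho)&=\di\mathbb S(u)-\di\mathcal T(d),\label{e2}\\
d_t+u\cdot\nabla d&=\tau(d):=\Delta d+|\nabla d|^2d.\label{e3}
\end{align}
Here $\rho\ge0$ is the density, $u$ is the velocity, and $d\in S^2$ is the director. The pressure is $P(\rho)=a\rho^\gamma$ with $a>0$ and $\gamma>1$. The viscous stress and the Ericksen stress are
$$\mathbb S(u)=2\mu\D(u)+\lambda(\di u)\I_3,\qquad
\mathcal T(d)=(\partial_id\cdot\partial_jd)_{ij}-\tfrac12|\nabla d|^2\I_3,$$
where $\D(u)$ is the symmetric part of $\nabla u$, $\mu>0$ and $2\mu+3\lambda\ge0$. For smooth $d$ one has $\di\mathcal T(d)=\nabla d\cdot\Delta d$. We write $\int$ for the integral over $\T$ and $\|\cdot\|_q$ for the $L^q$ norm in space, and set
$$E=\int\Big(\frac12\rho|u|^2+\frac{P(\rho)}{\gamma-1}+\frac12|\nabla d|^2\Big),\qquad
\V(u)=\int\big(\mu|\nabla u|^2+(\mu+\lambda)|\di u|^2\big).$$
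Classical solutions satisfy
\begin{equation}\label{identity}
E(t)+\int_0^t\V(u)\,ds+\int_0^t\|\tau(d)\|_2^2\,ds=E(0).
\end{equation}

Huang-Wang-Wen \cite{HWW} constructed local strong solutions and proved a blow-up criterion in terms of $\rho$ and $\nabla d$. Blow up does occur, already for constant $d$ (see \cite{MRRS}). In \cite[Remark 1.4]{HWW} they asked whether global weak solutions exist in dimensions at least two.

Such solutions are known in dimension one \cite{DWW}, and when the constraint $|d|=1$ is replaced by a penalty \cite{WY}. In dimension two, Jiang-Jiang-Wang \cite{JJW} obtained them under a restriction on the energy or on the image of $d_0$. See also Lei-Wang \cite{LeiW} for large strong solutions in the plane with a density-dependent bulk viscosity. In dimension three, the closest result is due to Lin-Lai-Wang \cite{LLW}. They assume that $\gamma>\frac32$ and that $d_0$ takes values in a hemisphere. The first condition comes from the theory of Lions \cite{Lions} and Feireisl-Novotn\'y-Petzeltov\'a \cite{FNP}. The second one excludes concentration of $\nabla d$, through the compactness theorem of Lin-Wang \cite{LW}. Without it, the limit of $\mathcal T(d)$ along approximations may contain a defect measure. For incompressible flows this has been handled by symmetry assumptions \cite{KW} or by passing to measure-valued solutions \cite{La}.

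In this paper we remove both conditions for smooth data without vacuum.

\begin{definition}\label{def}
A triple $(\rho,u,d)$ is a global weak solution with initial data $(\rho_0,u_0,d_0)$ if $\rho\ge0$, $|d|=1$,
$$\rho\in L^\infty(0,\infty;L^\gamma),\quad \sqrt\rho\,u,\ \nabla d\in L^\infty(0,\infty;L^2),\quad u\in L^2_{\rm loc}([0,\infty);H^1),$$
the triple $(\rho,\rho u,d)$ belongs to $C([0,\infty);L^1)$ and equals $(\rho_0,\rho_0u_0,d_0)$ at $t=0$, and (\ref{e1})-(\ref{e3}) hold in the sense of distributions. We also require
\begin{equation}\label{renorm}
b(\rho)_t+\di(b(\rho)u)+(b'(\rho)\rho-b(\rho))\di u=0
\end{equation}
for every $b\in C^1([0,\infty))$ that is constant for large arguments.
\end{definition}

Smooth data with $\rho_0>0$ have a classical solution on a maximal interval $[0,T_*)$. This is the standard vacuum-free case of the local theory (cf. \cite{HWW}). Our main result is the following.

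\begin{theorem}\label{main}
Let $\gamma>1$, and let $(\rho_0,u_0,d_0)$ be smooth on $\T$ with $\rho_0>0$ and $|d_0|=1$. Let $0<\vartheta<1$; the value $\vartheta=1$ is also allowed if $d_0$ is not a harmonic map. Then (\ref{e1})-(\ref{e3}) has a global weak solution with these data such that
\begin{equation}\label{ineq}
E(t)+\vartheta\int_0^t\V(u)\,ds\le E(0)\qquad\mbox{for all }t\ge0.
\end{equation}
For any given $T_0<T_*$, it can be chosen to agree with the classical solution on $[0,T_0]$.
\end{theorem}

\begin{remark}{\rm
(a) To our knowledge, this is the first global existence theorem for (\ref{e1})-(\ref{e3}) in dimension three that restricts neither the size of the data nor the image of $d_0$. It covers every $\gamma>1$, including $\gamma=\frac75$.\\
(b) We do not obtain $\tau(d)\in L^2_{t,x}$, and (\ref{ineq}) lacks the last integral in (\ref{identity}). In this respect our solutions are weaker than those of \cite{LLW}, which also allows rough data, vacuum and boundaries. We leave these cases, the full energy inequality, and dimension two open. We do not claim uniqueness.\\
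(c) A constant director does not remain constant in our construction. Hence Theorem \ref{main} says nothing about the compressible Navier-Stokes equation with $\gamma\le\frac32$.}
\end{remark}

Theorem \ref{main} follows from two results of independent interest. An {\it approximate solution} is a smooth tuple $(\rho,u,d,R,f)$, with $\rho>0$, $|d|=1$ and $R$ a symmetric matrix field, that satisfies (\ref{e1}) and
\begin{align}
(\rho u)_t+\di\big(\rho u\otimes u+P(\rho)\I_3+\mathcal T(d)-\mathbb S(u)\big)&=\di R,\label{a2}\\
d_t+u\cdot\nabla d-\tau(d)&=f.\label{a3}
\end{align}
Note that $f\cdot d=0$. Set $\err(t)=\|R(t)\|_1+\|f(t)\|_1$. The first result says that small residuals suffice to prevent blow up.

\begin{theorem}\label{thmA}
For any data as in Theorem \ref{main} and any $\va>0$, there is an approximate solution on $\T\times[0,1]$ with these initial data such that
$$\err(t)\le\va,\qquad E(t)+\int_0^t\V(u)\,ds\le E(0)+\va\qquad(0\le t\le1).$$
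\end{theorem}

The second result says that the residuals can be removed by a change that is small in the energy space.

\begin{theorem}\label{thmB}
Let $(\rho,u,d,R,f)$ be an approximate solution on a bounded open time interval $I$, and let $\eta:I\to(0,1]$ be continuous. Then there is a distributional solution $(\rho^*,u^*,d^*)\in C(I;L^\gamma\times H^1\times H^1)$ of (\ref{e1})-(\ref{e3}) and (\ref{renorm}), with $\rho^*\ge0$ and $|d^*|=1$, such that for all $t\in I$,
\begin{align}
\|\rho^*-\rho\|_\gamma^\gamma+\|\nabla d^*-\nabla d\|_2^2&\le C\err(t)+\eta(t),\label{strong}\\
\|\rho^*-\rho\|_1+\|u^*-u\|_{H^1}+\|\sqrt{\rho^*}u^*-\sqrt\rho\,u\|_2+\|d^*-d\|_2&\le\eta(t).\label{weak}
\end{align}
The constant $C$ depends only on $a$ and $\gamma$.
\end{theorem}

We now describe the main ideas.

(1) A stress of size $\delta$ in $L^1$ can dissipate energy at a rate comparable to $\delta\|\D(u)\|_\infty$. This bounds $\int\|\D(u)\|_\infty\,dt$, the quantity in the continuation criteria of Ponce \cite{Po} and Huang-Li-Xin \cite{HLX}. Our higher order estimates follow the pattern of \cite{HLX}. For the director we add a small multiple of $\log\|\nabla d\|_p$ to the energy, with $p$ large. Whenever the heat flow increases this term, its gradient turns out to be small in $L^1$. See Lemma \ref{control}.

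(2) To reduce $f$, we rotate $d$ in many tiny balls by an angle that solves the heat equation and periodically jumps by $4\pi$. The jump is invisible inside each ball. It can be carried out smoothly in a thin shell, because a loop of rotations through $4\pi$ is contractible (Dirac's belt trick). The jumps act as a source that cancels part of $f$. Related mechanisms are phase slips in superconductors and reverse bubbling for harmonic maps \cite{BDH,To}; see also \cite{GHL}.

(3) To remove $R$, we wind $d$ rapidly around a great circle inside thin wires. Such a wire can only pull, since ${\rm tr}\,\mathcal T\le0$, and there is no free pressure to absorb the trace of $R$. The opposite sign is produced by compressing the fluid into thin struts. For every $\gamma>1$ a strut carries a finite pressure force with negligible mass and dissipation. See Lemma \ref{stress}.

Steps (2) and (3) form a convex integration scheme in the spirit of De Lellis-Sz\'ekelyhidi \cite{DS}, whose method was used by Wiedemann \cite{Wi} to prove existence for the Euler equation. Wires and struts play the role of the Mikado flows of Daneri-Sz\'ekelyhidi \cite{DaS}. The absorption of time oscillations by a corrector is taken from Buckmaster-Vicol \cite{BV} and Cheskidov-Luo \cite{CL}; see \cite{LQZZ} for a compressible version.

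We shall use two elementary tools. The first is the inverse divergence operator $\mathcal R$ of \cite{DS}. It maps a vector field $F$ with mean zero to a symmetric matrix field with $\di\mathcal RF=F$, and it is a convolution with a kernel in $L^1(\T)$. Hence it is bounded on $L^1$, and
\begin{equation}\label{Rcompact}
F_k\rightharpoonup F\mbox{ weakly$^*$ as measures}\quad\Longrightarrow\quad\mathcal RF_k\to\mathcal RF\mbox{ in }L^1.
\end{equation}
The second is the substitution
\begin{equation}\label{W}
(\rho,\ \rho u)\longmapsto(\rho-\di W,\ \rho u+W_t),
\end{equation}
where $W$ is smooth with spatial mean zero. It preserves (\ref{e1}) and adds $W_{tt}$ to $(\rho u)_t$.

Section 2 contains the a priori estimates and the proof of Theorem \ref{thmA}. We prove Theorem \ref{thmB} in \S3 and Theorem \ref{main} in \S4.

\section{A {\em priori} estimates and proof of Theorem \ref{thmA}}

\subsection{Control of the director}

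Let $p\ge8$ and $\kappa=p^{-3/4}$. For $d:\T\to S^2$ write $\phi^\top=\phi-(\phi\cdot d)d$ and
$$q=(1+|\nabla d|^2)^{1/2},\qquad\Lambda(d)=\|q\|_p\ge1,\qquad g(d)=\kappa\Lambda^{-p}\big(\di(q^{p-2}\nabla d)\big)^\top.$$
The gradient of $\frac12\int|\nabla d|^2+\kappa\log\Lambda(d)$ is $-(\tau+g)$. So if $d_t=\tau+\phi^\top$, this functional decreases at the rate
$$\mathcal G(d,\phi)=\int(\tau+\phi)\cdot(\tau+g).$$

\begin{lemma}\label{control}
Let $\delta>0$. For every sufficiently large $p$ there is a finite set $\mathcal C$ of smooth vector fields $\phi$ with $\|\phi\|_1\le\delta$ such that
$$\max_{\phi\in\mathcal C}\mathcal G(d,\phi)\ge-\delta\qquad\mbox{for all smooth }d:\T\to S^2\mbox{ with }\Lambda(d)\le e^p.$$
\end{lemma}

\pf {\it Step 1. A Bochner identity.} Set
$$\mathcal B(d)=\Lambda^{-p}\int q^{p-2}\big(|\nabla^2d|^2+(p-2)|\nabla q|^2\big).$$
For $F=q^{p-2}\nabla d$ we have $d\cdot\di F=-q^{p-2}|\nabla d|^2$ and $\int\Delta d\cdot\di F=\int\partial_i\partial_jd\cdot\partial_jF_i$. Therefore
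\begin{equation}\label{bochner}
\int\tau\cdot g=\kappa\Big(\mathcal B-\Lambda^{-p}\int q^{p-2}|\nabla d|^4\Big).
\end{equation}
This holds for every $d\in H^2$ with $\mathcal B(d)<\infty$. Indeed, the integration by parts is valid for $\min(q,M)^{p-2}\nabla d\in H^1$, and we let $M\to\infty$ by dominated convergence.

\step{Step 2. The case $\mathcal G(d,0)<0$.} In this case $\int\tau\cdot g<0$, so $\mathcal B\le\Lambda^{-p}\int q^{p+2}$. The function $\psi=(q/\Lambda)^{p/2}$ satisfies $\|\psi\|_2=1$ and $\|\nabla\psi\|_2^2\le p\mathcal B$. By H\"older's and Sobolev's inequalities,
$$\mathcal B\le\Lambda^2\int\psi^{2+4/p}\le\Lambda^2\|\psi\|_6^{6/p}\le C\Lambda^2(1+\mathcal B)^{3/p},$$
with $C$ independent of $p$. Since $\Lambda\le e^p$, it follows that
\begin{equation}\label{B}
1+\mathcal B\le(C\Lambda^2)^{p/(p-3)}\le C\Lambda^2.
\end{equation}
By the Cauchy-Schwarz inequality and $\int q^{p-2}\le\Lambda^{p-2}$,
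\begin{equation}\label{gsmall}
\|g\|_1\le C\kappa\sqrt p\,\mathcal B^{1/2}\Big(\Lambda^{-p}\int q^{p-2}\Big)^{1/2}\le Cp^{-1/4}.
\end{equation}
We fix $p$ so large that the right side is at most $\delta$.

\step{Step 3. Compactness.} Let $\phi_1=0,\phi_2,\dots$ be dense, in the uniform norm, among the smooth fields with $\|\phi\|_1\le\delta$. If the lemma fails, there are smooth $d_j$ with $\Lambda(d_j)\le e^p$ and $\mathcal G(d_j,\phi_i)<-\delta$ for $i\le j$. Step 2 applies to each $d_j$. By (\ref{B}), $d_j$ is bounded in $H^2$, $\nabla d_j$ in $L^{3p}$, and $g(d_j)$ in $L^{3/2}$. Along a subsequence, $d_j\to d$ in $W^{1,2p}$, $\tau(d_j)\rightharpoonup\tau(d)$ in $L^2$, and $g(d_j)\rightharpoonup g(d)$ in $L^{3/2}$. Also $\mathcal B(d)\le\liminf\mathcal B(d_j)$ and $\|g(d)\|_1\le\delta$.

Put $w=\tau(d)+g(d)$. By (\ref{bochner}) and lower semicontinuity, $\int\tau\cdot w+\int\phi_i\cdot w\le-\delta$ for all $i$. Taking the supremum over $i$ gives
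$$\int\tau\cdot w+\delta\|w\|_\infty\le-\delta.$$
Thus $w$ is bounded, and $\int g\cdot w\le\delta\|w\|_\infty$. We obtain $\int|w|^2\le-\delta$, a contradiction. \qed

\subsection{A controlled Galerkin system}

Let $E_0$ be the energy of the data and let $0<\delta<\frac18$. Let $V_n$ be the space of trigonometric vector polynomials of degree at most $n$ in each variable, and let $\J=\J_n$ be convolution with the corresponding Fej\'er kernel. Choose $r=r(n)\ge2$ so large that $\|\D(v)\|_\infty\le2\|\D(v)\|_r$ on $V_n$. For $u\in V_n$ define
$$z=(n^{-2}+|\D(u)|^2)^{1/2},\qquad\mathcal P(u)=\delta\|z\|_r,\qquad\Sigma=\delta\|z\|_r^{1-r}z^{r-2}\D(u).$$
The functional $\mathcal P$ is smooth and convex, and its derivative is $v\mapsto\int\Sigma:\D(v)$. We have
\begin{equation}\label{Sigma}
\|\Sigma\|_1\le\delta,\qquad\int\Sigma:\D(u)\ge\frac\delta2\|\D(u)\|_\infty-\frac\delta n,\qquad\int\Sigma:\D(-\Delta u)\ge0.
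\end{equation}
The first bound is H\"older's inequality, and the second follows from convexity. The third holds because $\partial_k\Sigma:\partial_k\D(u)\ge0$ pointwise.

Given a smooth control $\phi(x,t)$, we look for $\rho$, $u(t)\in V_n$ and $d$ that satisfy (\ref{e1}) and
\begin{align}
\int\big(\rho u_t+\rho u\cdot\nabla u+\nabla P(\rho)+\nabla d\cdot\Delta d\big)\cdot v+\int(\mathbb S(u)+\Sigma):\nabla v&=0\quad(v\in V_n),\label{g2}\\
d_t+u\cdot\nabla d&=\tau(d)+\phi^\top.\label{g3}
\end{align}
The initial data are $\rho_0$, $d_0$ and $u(0)=\J u_0+c_n$, where the constant vector $c_n\to0$ is chosen so that $\int\rho_0u(0)=\int\rho_0u_0$. A local smooth solution with $|d|=1$ exists by the usual fixed point argument (cf. \cite[\S3.2]{HWW}).

\begin{lemma}\label{galerkin}
Fix $p$ large, depending on $\delta$ and the data, and let $\mathcal C$ be given by Lemma \ref{control}. For all large $n$ there is a smooth control, with values in the convex hull of $\mathcal C$, for which the solution is smooth on $[0,1]$ and
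\begin{equation}\label{lyap}
E(t)+\kappa\log\Lambda(d(t))+\int_0^t\Big(\V(u)+\frac\delta4\|\D(u)\|_\infty\Big)ds\le E_0+5\delta.
\end{equation}
\end{lemma}

\pf Integration by parts gives
$$\Big|\int g\cdot(u\cdot\nabla d)\Big|=\kappa\Lambda^{-p}\Big|\int\Big(\frac{q^p}p\di u-q^{p-2}\partial_id\cdot\partial_jd\,\D_{ij}(u)\Big)\Big|\le C_1\kappa\|\D(u)\|_\infty,$$
with $C_1$ absolute. Take $p$ so large that Lemma \ref{control} applies and
$$C_1\kappa\le\frac\delta4,\qquad\kappa\log\Lambda(d_0)\le\delta,\qquad E_0+1\le\kappa p.$$
Test (\ref{g2}) with $u$ and (\ref{g3}) with $\tau+g$. By (\ref{Sigma}),
\begin{equation}\label{dlyap}
\frac d{dt}\big(E+\kappa\log\Lambda\big)+\V(u)+\frac\delta4\|\D(u)\|_\infty\le\frac\delta n-\mathcal G(d,\phi).
\end{equation}

Fix $n$. As long as the left side of (\ref{lyap}) is at most $E_0+1$, the density is bounded above and below, $u$ is bounded in $V_n$, and $\Lambda(d)\le e^p$. Since $p>6$, parabolic regularity for (\ref{g3}) then bounds $d$ and $d_t$ in every $C^k(\T)$. These bounds hold uniformly for all controls with values in the convex hull of $\mathcal C$, and they allow the solution to be continued. They also give $h>0$ such that each $\mathcal G(d(t),\phi)$, $\phi\in\mathcal C$, varies by at most $\delta$ on time intervals of length $2h$.

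Let $\{\zeta_k\}_{k\ge0}$ be a smooth partition of unity on $[0,\infty)$ with ${\rm supp}\,\zeta_k\subset[kh,(k+2)h]$. At time $kh$ choose $\phi_k\in\mathcal C$ with $\mathcal G(d(kh),\phi_k)\ge-\delta$, and let $\phi=\sum\zeta_k\phi_k$. This defines the control step by step. Since $\mathcal G$ is affine in $\phi$, we have $\mathcal G(d,\phi)\ge-2\delta$. For large $n$ the initial energy is at most $E_0+\delta$, so (\ref{dlyap}) gives (\ref{lyap}). As $5\delta<1$, the construction continues up to $t=1$. \qed

\begin{lemma}\label{higher}
There is a constant $C$ independent of $n$ such that, on $[0,1]$,
$$C^{-1}\le\rho\le C,\qquad\|\rho\|_{H^1}+\|u\|_{W^{1,6}}+\|d\|_{H^2}\le C.$$
\end{lemma}

\pf By (\ref{lyap}), $\int_0^1\|\D(u)\|_\infty\,dt\le C$. Hence $C^{-1}\le\rho\le C$ and $\|u\|_2+\|\nabla d\|_6\le C$.

\step{Step 1. The convection term.} Write $\nabla u=\D+\mathcal W$ with $\mathcal W$ antisymmetric. Integrating $|u|^2(\partial_iu_j\partial_ju_i-|\di u|^2)$ by parts, we find
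$$\int\big(|u|^2|\mathcal W|^2+2|\mathcal Wu|^2\big)=\int\big(|u|^2(|\D|^2-|\di u|^2)+2|\D u|^2-2(u\cdot\D u)\di u\big),$$
where $\D u$ and $\mathcal Wu$ are matrix-vector products. Thus $\|u\cdot\nabla u\|_2\le C\|u\|_2\|\D(u)\|_\infty$, and
$$\mathcal F:=\|u\cdot\nabla u\|_2+\|\nabla\rho\|_2+\|\nabla d\cdot\Delta d\|_2\le C\big(\|\D(u)\|_\infty+\|\nabla\rho\|_2+\|\nabla^2d\|_3\big).$$

\step{Step 2. Gronwall's inequality.} Test (\ref{g2}) with $u_t$ and with $-\Delta u$. Using (\ref{Sigma}), we get
$$\frac d{dt}\Big(\frac12\V(u)+\mathcal P(u)\Big)+\frac1C\|u_t\|_2^2\le C\mathcal F^2,\qquad\|\nabla^2u\|_2\le C(\|u_t\|_2+\mathcal F).$$
Next apply $\nabla$ to (\ref{e1}) and $\Delta$ to (\ref{g3}). The terms $\partial_iu_j\partial_i\rho\,\partial_j\rho$ and $\partial_iu_j\partial_i\partial_jd$ involve only $\D(u)$. Hence
\begin{align*}
\frac d{dt}\|\nabla\rho\|_2^2&\le C\|\D(u)\|_\infty\|\nabla\rho\|_2^2+C\|\nabla^2u\|_2\|\nabla\rho\|_2,\\
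\frac d{dt}\|\Delta d\|_2^2+\|\nabla\Delta d\|_2^2&\le C\|\D(u)\|_\infty\|\Delta d\|_2^2+C\|\nabla^2u\|_2\|\nabla^2d\|_3+C\|\nabla^2d\|_3^2+C.
\end{align*}
Let $Y=1+\frac12\V(u)+\mathcal P(u)+\|\nabla\rho\|_2^2+\|\Delta d\|_2^2$. We have $\|\D(u)\|_\infty\le CY$ and $\|\nabla^2d\|_3^2\le C\|\Delta d\|_2\|\nabla\Delta d\|_2$. Adding the inequalities above and using Young's inequality yields
$$Y'\le C(1+\|\D(u)\|_\infty)Y.$$
Since $Y(0)\le C$, we conclude that $Y\le C$. Korn's inequality then bounds $u$ in $W^{1,6}$. \qed

\noindent{\bf Proof of Theorem \ref{thmA}.} Below, $o(1)$ refers to $n\to\infty$, uniformly in $t$. Define
$$\tilde\rho=\J\rho,\qquad\tilde u=\J(\rho u)/\J\rho.$$
This pair satisfies (\ref{e1}). By Lemma \ref{higher}, $\rho(t)$, $u(t)$ and $\mathcal T(d(t))$ stay in fixed compact subsets of $L^s$ (any $s<\infty$), $C^0$ and $L^1$, respectively. The commutator $c=\J(\rho u)-\J\rho\,\J u$ therefore satisfies $\|c\|_\infty=o(1)$. Its derivatives are
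$$\partial_ic=\big[\J(u\,\partial_i\rho)-\J u\,\J\partial_i\rho\big]+\big[\J(\rho\,\partial_iu)-\J\rho\,\J\partial_iu\big].$$
Both brackets are $o(1)$ in $L^2$. For the first, use the equicontinuity of $u$ and the bound on $\|\nabla\rho\|_2$. For the second, use the equicontinuity of translations of $\rho$ in $L^3$ and the bound on $\|\nabla u\|_6$. Hence $\tilde u-\J u=c/\J\rho=o(1)$ in $H^1\cap L^\infty$.

Test (\ref{g2}) with $\J v$, where $v$ is an arbitrary smooth field. We see that $(\tilde\rho,\tilde u,d)$ is an approximate solution with $f=\phi^\top+(\tilde u-u)\cdot\nabla d$ and
\begin{align*}
R={}&\J\Sigma+\big[\tilde\rho\tilde u\otimes\tilde u-\J(\rho u\otimes u)\big]+\big[P(\tilde\rho)-\J P(\rho)\big]\I_3\\
&+\big[\mathcal T(d)-\J\mathcal T(d)\big]-\mathbb S(\tilde u-\J u).
\end{align*}
Thus $\err\le2\delta+o(1)$. Its energy differs from that of $(\rho,u,d)$ by $o(1)$, and $\V(\tilde u)\le\V(u)+o(1)$.

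It remains to correct the initial data. The differences $\rho_0-\tilde\rho(0)$ and $\rho_0u_0-\tilde\rho\tilde u(0)$ have mean zero and tend to zero in every $C^k$. So there are fields $W$ with mean zero, tending to zero in $C^3(\T\times[0,1])$, such that (\ref{W}) restores the data. This changes $\tilde u$ by $o(1)$ in $H^1\cap L^\infty$. It changes $f$ by $o(1)$ and $R$ by $\mathcal RW_{tt}+o(1)=o(1)$ in $L^1$. In view of (\ref{lyap}), the theorem follows by taking $\delta$ small and then $n$ large. \qed

\section{Proof of Theorem \ref{thmB}}

Fix an approximate solution on $I$ and compact intervals $J,J'\subset I$ with $J\subset{\rm int}\,J'$. An {\it $\va$-modification} is an approximate solution $(\rho',u',d',R',f')$ that agrees with the given one for $t\notin J'$ and satisfies, for all $t$,
$$\|\rho'-\rho\|_1+\|u'-u\|_{H^1}+\|\sqrt{\rho'}u'-\sqrt\rho\,u\|_2+\|d'-d\|_2\le\va.$$
We put $\cost(t)=\|\rho'-\rho\|_\gamma^\gamma+\|\nabla d'-\nabla d\|_2^2$. In the statements of this section, $C$ depends only on $a$ and $\gamma$.

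We change the director by rotations $d'=Qd$, where $Q$ is smooth with values in $SO(3)$. For $z\in S^2$ set
$$\mathcal E[Q](z)=Q^{-1}(Q_t-\Delta Q)z-|(\nabla Q)z|^2z.$$
If $\rho$ and $u$ are unchanged, the product rule gives
\begin{equation}\label{rot}
\begin{split}
Q^{-1}f'&=f+\mathcal E[Q](d)+O(|\nabla Q|),\\
R'-R=\mathcal T(d')-\mathcal T(d)&=(\partial_iQd\cdot\partial_jQd)_{ij}-\tfrac12|(\nabla Q)d|^2\I_3+O(|\nabla Q|),\\
\nabla d'-\nabla d&=(\nabla Q)d+O(|Q-\I_3|).
\end{split}
\end{equation}
The implied constants depend on $\sup(|u|+|\nabla d|)$ over $\T\times J'$. We shall always have $\sup_t\|Q-\I_3\|_{W^{1,1}}\to0$. Then $d'-d$ and the last $O$-term tend to zero in $L^2$, and the other two $O$-terms tend to zero in $L^1$.

Let $e^{\theta\n}$ denote the rotation by the angle $\theta$ about a fixed unit vector $\n$. A direct calculation gives
\begin{equation}\label{angle}
\mathcal E[e^{\theta\n}](z)=(\theta_t-\Delta\theta)\,\n\times z-|\nabla\theta|^2(\n\cdot z)\big(\n-(\n\cdot z)z\big).
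\end{equation}

\subsection{The residual in the director equation}

\begin{lemma}\label{slip}
Let $\mathcal O\subset\T$ be a cube, let $J_1$ be a compact subinterval of an open interval $J_2$, and let $e\in S^2$ and $F\perp e$. There is a sequence of smooth rotation fields $Q$, equal to $\I_3$ outside compact subsets of $\mathcal O\times J_2$, such that $\sup_t\|Q-\I_3\|_{W^{1,1}}\to0$ and
\begin{align}
\|\nabla Q\|_2^2+\|Q_t\|_1+\|\Delta Q\|_1&\le C|F||\mathcal O|\qquad\mbox{for all }t,\label{slip1}\\
\|F+\mathcal E[Q](e)\|_{L^1(\mathcal O)}&\le\tfrac{15}{16}|F||\mathcal O|\qquad\mbox{for }t\in J_1.\label{slip2}
\end{align}
\end{lemma}

\pf We may assume $F\ne0$. Let $\n=e\times F/|F|$, so that $\n\cdot e=0$ and $\n\times e=F/|F|$.

\step{Step 1. A periodic heat flow.} We work in variables $(y,s)\in\R^3\times\R$. Let $\chi\in C_c^\infty(B_1)$ be radial and nonincreasing, with $\chi=1$ on $B_{1/2}$. Put $U=\{0<\chi<1\}$ and $m=4\pi\int\chi\ge1$. Let $\omega:[0,1)\to[0,1]$ be smooth and nondecreasing, equal to $0$ near $0$ and to $1$ on $[s_0,1)$. Extend $\omega$ and its derivative $\omega'$ with period $1$. Then
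$$\Theta(\cdot,s)=4\pi\int_{-\infty}^s\omega'(s')e^{(s-s')\Delta}\chi\,ds'$$
is a periodic solution of $\Theta_s-\Delta\Theta=4\pi\chi\omega'$. Since $\|\nabla^ke^{s\Delta}\chi\|_\infty\le C(\chi,k)(1+s)^{-3/2}$, the spatial derivatives of $\Theta$ are bounded independently of $s_0$. The time average of $\Theta$ is $\bar\Theta=4\pi\Gamma*\chi$, where $\Gamma=1/(4\pi|y|)$. The nonzero Fourier modes in $s$ are multiples of $(2\pi ik-\Delta)^{-1}\chi$. Hence $\Theta-\bar\Theta$ and all its derivatives decay rapidly in $y$.

Choose radial $\psi,\zeta\in C_c^\infty(B_1)$ with $0\le\psi\le1$, $\int\psi=1$, and $\zeta=1$ on $B_{1/2}$. For large $K$ put $\psi_K=K^{-3}\psi(y/K)$ and
$$\theta=\zeta(y/K)(\Theta-\bar\Theta)+\bar\Theta-m\Gamma*\psi_K.$$
By Newton's theorem, $\theta$ is supported in $B_K$. As $K\to\infty$,
\begin{equation}\label{theta}
\theta_s-\Delta\theta=4\pi\chi\omega'-m\psi_K+o(1)\qquad\mbox{in }L^\infty_sL^1_y,
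\end{equation}
and the error term vanishes on $B_1$. Uniformly in $K$ we also have
\begin{equation}\label{decay}
(1+|y|)|\theta|+(1+|y|)^2|\nabla\theta|\le C,\qquad\|\theta_s\|_1+\|\Delta\theta\|_1\le C.
\end{equation}

\step{Step 2. Hiding the source.} Let $\n_\omega$, $0\le\omega\le1$, be a smooth path of unit vectors from $\n_0=-\n$ to $\n_1=\n$. Define
\begin{equation}\label{Qhat}
\hat Q=e^{2\pi\chi\n_\omega}\,e^{2\pi\chi\n}\,e^{(\theta-4\pi\chi\omega)\n}.
\end{equation}
Where $\omega\in\{0,1\}$ or $\chi=0$, we have $\hat Q=e^{\theta\n}$. In particular $\hat Q$ is smooth and periodic in $s$. Where $\chi=1$, we have $\hat Q=e^{(\theta-4\pi\omega)\n}$. Thus, outside $U\times[0,s_0]$ in each period, (\ref{angle}) and (\ref{theta}) give
$$\mathcal E[\hat Q](e)=(-m\psi_K+o(1))\,\n\times e.$$
On $U\times[0,s_0]$ we have $\partial_s(\theta-4\pi\chi\omega)=\Delta\Theta$. Therefore $|\mathcal E[\hat Q](e)|\le C_0\omega'+C(\chi)$ there, with $C_0$ absolute. Altogether,
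$$\|\mathcal E[\hat Q](e)+m\psi_K\,\n\times e\|_1\le\beta(s)+o(1),\qquad\beta=C_0|U|\omega'+C(\chi)\mathbf 1_{[0,s_0]},$$
with $\beta$ extended periodically. Choose $\chi$ with $|U|$ small, and then $s_0$ small, so that $\int_0^1\beta\le\frac18$. Then choose $N$ such that
\begin{equation}\label{phases}
\frac1N\sum_{j=1}^N\beta(s+j/N)\le\frac14\qquad\mbox{for all }s.
\end{equation}
These choices are universal, and so are the constants in (\ref{decay}).

\step{Step 3. Rescaling.} Divide $\mathcal O$ into $n_*$ cubes with side $2\ell$ and centers $x_j$, where $N$ divides $n_*$. Set
$$r=|F|\ell^3/m,\qquad K=\ell/r,$$
so that $K\to\infty$ as $\ell\to0$. In the $j$th cube use (\ref{Qhat}) with $y=(x-x_j)/r$ and $s=t/r^2+j/N$. To localize in time, multiply $\theta$ by a fixed cutoff that is supported in $J_2$ and equals $1$ near $J_1$, and replace $\omega$ by $0$ in all periods that do not meet $J_1$. This defines $Q$.

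By (\ref{decay}), each small cube contributes at most $Cr$ to the left side of (\ref{slip1}) when $\ell$ is small, and at most $Cr\ell$ to $\|Q-\I_3\|_{W^{1,1}}$. Since $n_*r=|F||\mathcal O|/(8m)$, this proves (\ref{slip1}) and the convergence. For $t\in J_1$, the term $-m\psi_K\,\n\times e$ rescales to $-\psi((x-x_j)/\ell)F$. By (\ref{phases}), the left side of (\ref{slip2}) is at most
$$|F|(|\mathcal O|-n_*\ell^3)+n_*r\big(\tfrac14+o(1)\big)\le\big(\tfrac78+\tfrac1{32}+o(1)\big)|F||\mathcal O|.$$
This proves (\ref{slip2}) for small $\ell$. \qed

\begin{lemma}\label{director}
For every $\va>0$ there is an $\va$-modification such that
$$\|f'\|_1\le\tfrac{15}{16}\|f\|_1+\va\ \mbox{ on }J,\qquad\|f'\|_1+\|R'-R\|_1+\cost\le C\|f\|_1+\va\ \mbox{ on }I.$$
\end{lemma}

\pf Divide $\T$ into $M$ congruent cubes $\mathcal O_i$. Over $\mathcal O_i$, cut the time axis at the points $(k+i/M)/M$, $k\in\mathbb Z$. Consider the resulting cells $\mathcal O_i\times J_2$ that meet $\T\times J$. For large $M$ they lie in $\T\times J'$. In each of them apply Lemma \ref{slip}, with $e$ and $F$ the values of $d$ and $f$ at its center. For $J_1$ take $J_2$ with two end pieces of length $1/(3M^2)$ removed. The cuts are staggered, so at each time at most one cube is in an end piece.

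We have $|d-e|+|f-F|\to0$ uniformly on the cells as $M\to\infty$. Moreover,
$$|\mathcal E[Q](d)-\mathcal E[Q](e)|\le C|d-e|\big(|Q_t|+|\Delta Q|+|\nabla Q|^2\big).$$
Summing (\ref{slip1}) and (\ref{slip2}) over the cubes, we obtain
$$\|f+\mathcal E[Q](d)\|_1\le\tfrac{15}{16}\|f\|_1+o(1)\ \mbox{ on }J,\qquad\|\mathcal E[Q](d)\|_1+\|\nabla Q\|_2^2\le C\|f\|_1+o(1)\ \mbox{ on }I.$$
Here the exceptional cube contributes at most $C\sup|f|/M$. Fix $M$ large, then make $\sup_t\|Q-\I_3\|_{W^{1,1}}$ small, and use (\ref{rot}). \qed

\subsection{The residual in the momentum equation}

Call a matrix field {\it positive} if it is a finite sum $\sum r_i\,\xi_i\otimes\xi_i$, with constant unit vectors $\xi_i$ and smooth functions $r_i\ge0$ supported in $\T\times{\rm int}\,J'$.

\begin{lemma}\label{stress}
Let $H$ be positive and $\va>0$.

{\rm(a)} There is an $\va$-modification with $\|R'-(R-H)\|_1\le\va$.

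{\rm(b)} There are an $\va$-modification and a positive field $H'$ with
$$\|R'-(R+H+H')\|_1\le\va,\qquad\|H'\|_1\le C\|H\|_1+\va.$$
In both cases $\|f'\|_1\le\|f\|_1+\va$ and $\cost\le C\|H\|_1+\va$. All the inequalities hold at each time.
\end{lemma}

\pf We choose, in this order, a profile $b$, lengths $L$ and $\ell$, a lattice, a time step $h$, and a radius $\delta$. Each length is small in terms of the preceding choices. We write $Z\simeq Z'$ if $\di(Z-Z')$ is the divergence of a smooth symmetric field, vanishing for $t\notin J'$, whose $L^\infty_tL^1_x$ norm can be made arbitrarily small by these choices. Since $R'$ enters (\ref{a2}) only through its divergence, it suffices to identify it up to $\simeq$.

\step{Step 1. Reduction to one thin piece at a time.} For a unit vector $\xi$ use coordinates $x_3=x\cdot\xi$ and $x'\perp\xi$. Let $\alpha(s)$ be the multiple of $e^{-1/(1-s^2)}\mathbf 1_{|s|<1}$ with $\alpha\ge0$ and $\int\alpha^2=1$, and put $\alpha_L=L^{-1/2}\alpha(x_3/L)$. All positive powers of $\alpha$ are smooth. Let $\psi_\ell(x')$ be a standard mollifier in the plane with $\ell\le L$.

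The functions $k_\xi=\alpha_L^2\psi_\ell$ form an approximate identity as $L\to0$. Replace each $r_i$ by a Riemann sum for $r_i*k_{\xi_i}$ and relabel the terms. This gives
$$H\simeq\sum_j\nu_j(t)K_j,\qquad K_j=k_{\xi_j}(x-x_j)\,\xi_j\otimes\xi_j,$$
where the $\nu_j\ge0$ are smooth, supported in ${\rm int}\,J'$, and $\sum\nu_j\le C\|H\|_1+\va$.

Let $\mathcal K_j$ be the matrix measure $\alpha_L^2\,\xi_j\otimes\xi_j$ carried by the axis of $K_j$. For fixed $L$, we have $K_j\rightharpoonup\mathcal K_j$ as $\ell\to0$, and $\di K_j$ is bounded in $L^1$. By (\ref{Rcompact}) we obtain the following principle:
\begin{equation}\label{smear}
\mbox{if }Z\rightharpoonup\mathcal K_j\mbox{ and }\di Z\mbox{ stays bounded in }L^1,\mbox{ then }Z\simeq K_j.
\end{equation}

Divide the time axis into intervals of length $h$. On each of them, let $\bar\nu_j$ be the mean of $\nu_j$ and $\bar\nu=\sum\bar\nu_j$. If $\bar\nu>0$, split the interval into {\it slots} of lengths $h\bar\nu_j/\bar\nu$. On the $j$th slot let $c_j=\sqrt{2\bar\nu}\,\alpha$, where the slot is identified affinely with $(-1,1)$. Elsewhere let $c_j=0$. The functions $c_j$ are smooth, at most one is nonzero at any time, and $c_j^2\le C(\|H\|_1+\va)$. Also $\nu_j-c_j^2$ has mean zero on each interval of length $h$.

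Let $G_j''=\nu_j-c_j^2$, with $G_j=0$ for early times. Then $G_j$ and $G_j'$ are $O(h)$ on $I$. Take a cutoff $\zeta(t)$ supported in $J'$ and equal to $1$ on the supports of all $\nu_j$ and $c_j$. Apply (\ref{W}) with
$$W=\mp\zeta\sum_jG_j\di K_j.$$
This changes $\rho$, $u$ and $f$ by $O(h)$ in every spatial $C^k$ norm. Moreover $W_{tt}=\mp\sum(\nu_j-c_j^2)\di K_j+O(h)$, and the last term has mean zero. Hence the new stress residual is
\begin{equation}\label{shared}
R_1\simeq R\mp\Big(H-\sum_jc_j^2K_j\Big).
\end{equation}
We take the upper sign for (a) and the lower sign for (b). From now on $(\rho,u)$ denotes the new pair. We work in one slot, with the origin at $x_j$, and drop the index $j$.

\step{Step 2. Wires: proof of (a).} We must add the stress $-c^2K$. Choose $\beta\in C_c^\infty((-\infty,0))$ with $\int\beta^2=1/\pi$ and with $\int|(\beta^2)'|$ small; this is achieved by dilation. Let $b$ be the radial function on $\R^2$ with $rb'(r)=\beta(\log r)$ and $b=0$ for $r\ge1$. Then $\int|\nabla b|^2=2$. Writing $\I'=\I_3-\xi\otimes\xi$, we have
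$$\di\big(\nabla b\otimes\nabla b-\tfrac12|\nabla b|^2\I'\big)=\Delta b\,\nabla b=\nabla\varpi,$$
where $\varpi$ is radial, vanishes for $r\ge1$, and satisfies $\varpi'=(\beta^2)'(\log r)/(2r^3)$. Consequently
\begin{equation}\label{varpi}
\|\varpi\|_1\le\pi\int_0^1|\varpi'|r^2\,dr=\frac\pi2\int|(\beta^2)'|,
\end{equation}
which is small.

Choose $\n$ orthogonal to the value of $d$ at the origin at the beginning of the slot, and set
$$d'=e^{\theta\n}d,\qquad\theta=c(t)\alpha_L(x_3)b_\delta(x'),\qquad b_\delta=b(x'/\delta).$$
On the support of $\theta$ we have $|\n\cdot d|=O(L+h)$. As $\delta\to0$, the quantities $\|\theta\|_{W^{1,1}}$, $\|\theta_t\|_1$, $\|\partial_3\theta\|_2$ and $\|\partial_3^2\theta\|_1$ tend to zero, while
$$\|\nabla'\theta\|_2^2=2c^2,\qquad\|\Delta'\theta\|_1\le CcL^{1/2}\|\Delta b\|_1.$$
By (\ref{rot}) and (\ref{angle}), $\|f'\|_1$ exceeds $\|f\|_1$ by an arbitrarily small amount, and the cost is at most $2c^2$ plus a small amount. Furthermore,
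$$\mathcal T(d')-\mathcal T(d)\simeq c^2\alpha_L^2\big(\nabla b_\delta\otimes\nabla b_\delta-\tfrac12|\nabla b_\delta|^2\I'\big)-\tfrac12c^2\alpha_L^2|\nabla b_\delta|^2\,\xi\otimes\xi.$$
The first term has the same divergence as $c^2\alpha_L^2\delta^{-2}\varpi(x'/\delta)\I'$, so it is $\simeq0$ by (\ref{varpi}). The second term is $\simeq-c^2K$ by (\ref{smear}). Together with (\ref{shared}) this proves (a).

\step{Step 3. Struts: the compression.} For (b) we must add $c^2K$ plus a positive field. Let $t_0$ be the beginning of the slot and $\bar\rho=\rho(t_0)$. We first construct a compression of $\bar\rho$ in the Lagrangian variable $y=(y',y_3)$. Since $\gamma>1$, we can fix $k$ with $2/\gamma<k<2$ and an integer $N$ with $1+4/N<\gamma$. Put
$$\varphi(y')=\delta^{k-2/\gamma}(\delta^2+|y'|^2)^{-k/2},\qquad\varphi_1=\di'(\varphi y').$$
Then $(2-k)\varphi\le\varphi_1\le2\varphi$, and $\varphi\to0$ away from $y'=0$ as $\delta\to0$. The number $I_\gamma=\int_{\R^2}\varphi_1^\gamma$ is finite and independent of $\delta$, and $\varphi_1^\gamma/I_\gamma$ is an approximate identity. In particular,
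\begin{equation}\label{sub}
\int_{|y'|<L}\varphi^s\,dy'\to0\qquad\mbox{for }0<s<\gamma.
\end{equation}
Let $0\le\chi(y')\le1$ be a cutoff supported in $\{|y'|<L\}$ and equal to $1$ near $0$. Define
$$A=\Big(\frac{c(t)^2\alpha_L(y_3)^2}{aI_\gamma}\Big)^{1/\gamma},\qquad\sigma=\bar\rho+A\di'(\chi\varphi y'),\qquad w=-\frac{A_t\,\chi\varphi y'}\sigma.$$
Then $\sigma_t+\di(\sigma w)=0$. Outside the cylinder $\{|y'|,|y_3|<L\}$, and at both ends of the slot, $\sigma=\bar\rho$ and $w=0$.

In the following estimates the constants $C'$ may depend on everything except $\delta$. For small $\delta$ we have $\sigma\ge(1+A\varphi)/C'$ in the cylinder. Since $A^{1/N}$ is smooth, the derivatives of $A$ of order $i=1,2$ are bounded by $C'A^{1-i/N}$. We also have
$$\frac{A^{1-i/N}\varphi}{1+A\varphi}\le\varphi^{i/N},\qquad|y'||\nabla\varphi|+|y'|^2|\nabla^2\varphi|\le C'\varphi.$$
Differentiating $w$, we find
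$$|w|+|\nabla w|+|w_t|\le C'\big(\varphi^{1/N}+\varphi^{2/N}\big).$$
By (\ref{sub}) and the choice of $N$, as $\delta\to0$,
\begin{equation}\label{free}
\|w\|_{H^1}+\sum_{i=0}^2\|\partial_t^i(\sigma-\bar\rho)\|_1+\int\sigma\big(|w_t|+(1+|w|)(|w|+|\nabla w|)\big)\longrightarrow0.
\end{equation}
The pressure, however, does not become small. Let
$$\Pi=aA^\gamma\chi\varphi_1^\gamma=c^2\alpha_L^2\chi\varphi_1^\gamma/I_\gamma.$$
We have $|P(\sigma)-P(\bar\rho)-\Pi|\le C'(\varphi+\varphi^{\gamma-1})$ in the cylinder. Hence
\begin{equation}\label{press}
\|P(\sigma)-P(\bar\rho)-\Pi\|_1\to0,\qquad\|\Pi\|_1\le c^2,\qquad\|\sigma-\bar\rho\|_\gamma^\gamma\le Cc^2+o(1).
\end{equation}

\step{Step 4. Struts: proof of (b).} Let $\Psi(y,t)$ be the flow of $u$ with $\Psi(y,t_0)=y$. Then $\rho=\Psi_\#\bar\rho$, where $\#$ denotes the push-forward of densities. During the slot, $\Psi$ is within $O(h)$ of the identity in $C^2$. Lifting $\Psi$ to $\R^3$ on the cylinder, set
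$$X(t)=-\frac{\int(\sigma-\bar\rho)\Psi\,dy}{\int\bar\rho\,dy},\qquad\Phi=\Psi+X,$$
and define
$$\rho'=\Phi_\#\sigma,\qquad u'\circ\Phi=\Phi_t+w\cdot\nabla\Phi,\qquad d'=d.$$
The pair $(\rho',u')$ is smooth, satisfies (\ref{e1}), and joins $(\rho,u)$ smoothly at the ends of the slot. The translation $X$ keeps the total momentum unchanged:
$$\int\rho'u'=\int\bar\rho\,\Psi_t+\frac d{dt}\int(\sigma-\bar\rho)\Psi+X'\int\bar\rho=\int\rho u.$$
By (\ref{free}), $X\to0$ in $C^2$ as $\delta\to0$. It follows from (\ref{free}) that the four quantities in the definition of an $\va$-modification tend to zero. So do $f'-f=(u'-u)\cdot\nabla d$ and $\mathbb S(u'-u)$ in $L^1$. Likewise,
$$\rho'(u'_t+u'\cdot\nabla u')-\rho(u_t+u\cdot\nabla u)\to0\quad\mbox{in }L^1.$$
This difference has mean zero by the momentum identity above, so $\mathcal R$ turns it into a small stress. The bound on the cost follows from (\ref{press}).

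Only the pressure remains. By (\ref{press}) and $\nabla\Phi=\I_3+O(h)$,
$$R'-R_1\simeq(\Phi_\#\Pi)\,\I_3\simeq\Phi_\#\big(\Pi\,\partial_3\Phi\otimes\partial_3\Phi\big)+(\Phi_\#\Pi)\,\I'.$$
The divergence of the first term on the right is $\Phi_\#\big(\partial_3(\Pi\,\partial_3\Phi)\big)$. Its $L^1$ norm is at most $Cc^2/L$ for small $h$. After division by $c^2$, this first term converges weakly$^*$ to $\mathcal K$ as $\delta\to0$ and then $h\to0$, uniformly in $t$. By (\ref{smear}) it is $\simeq c^2K$. Let $H'$ be the sum of the fields $(\Phi_\#\Pi)\,\I'$ over all slots. It is positive, and $\|H'\|_1\le Cc^2$ in each slot. Together with (\ref{shared}) this proves (b). \qed

\subsection{The iteration}

\begin{lemma}\label{onestep}
For every $\va>0$ there is an $\va$-modification such that
$$\err'\le\tfrac{15}{16}\err+\va\ \mbox{ on }J,\qquad\err'+\cost\le C\err+\va\ \mbox{ on }I.$$
\end{lemma}

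\pf First apply Lemma \ref{director}, and let $\tilde R$ be the resulting stress residual. Let $0\le\zeta(t)\le1$ be a cutoff supported in ${\rm int}\,J'$ and equal to $1$ on $J$. Fix six unit vectors such that the matrices $\xi_i\otimes\xi_i$ form a basis of the symmetric matrices, and expand $\tilde R=\sum r_i\,\xi_i\otimes\xi_i$. Then $\zeta\tilde R=H_+-H_-$, where
$$H_\pm=\frac\zeta2\sum_i\Big(\sqrt{r_i^2+\va^2}\pm r_i\Big)\xi_i\otimes\xi_i$$
are positive and $\|H_\pm\|_1\le C(\|\tilde R\|_1+\va)$. Apply Lemma \ref{stress}(b) with $H_-$, and then Lemma \ref{stress}(a) with $H_++H'$. The final stress residual is within $2\va$ of $(1-\zeta)\tilde R$ in $L^1$. The lemma follows after replacing $\va$ by a small multiple of $\va$. \qed

\noindent{\bf Proof of Theorem \ref{thmB}.} Exhaust $I$ by compact intervals $J_k\subset{\rm int}\,J_{k+1}$, $k\ge1$. Apply Lemma \ref{onestep} successively, at the $k$th step with
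$$(J,J')=(J_k,J_{k+1}),\qquad\va_k=c\,2^{-k}\min_{J_{k+1}}\eta,$$
where $c>0$ is small. Given $t$, let $k_0$ be the first index with $t\in J_{k_0+1}$. The steps with $k<k_0$ change nothing at time $t$, and $t\in J_k$ for all $k>k_0$. Hence the residual after the $k$th step and the cost of that step satisfy
$$\err_k(t)+\cost_k(t)\le C\big(\tfrac{15}{16}\big)^{k-k_0}\big(\err(t)+c\,\eta(t)\big),\qquad k\ge k_0.$$
The series $\sum\cost_k^{1/\gamma}$ and $\sum\cost_k^{1/2}$ are therefore dominated by geometric series. Thus $\rho_k$, $u_k$, $\sqrt{\rho_k}u_k$ and $d_k$ converge in $L^\gamma$, $H^1$, $L^2$ and $H^1$, respectively, locally uniformly in $t$. For small $c$ the limit satisfies (\ref{strong}) and (\ref{weak}).

These convergences imply that $\rho_ku_k$, $\rho_ku_k\otimes u_k$, $P(\rho_k)$, $\mathcal T(d_k)$, $u_k\cdot\nabla d_k$ and $|\nabla d_k|^2d_k$ converge in $L^1$ to the corresponding expressions for the limit. Since the residuals tend to zero, the limit solves (\ref{e1})-(\ref{e3}). Each smooth pair $(\rho_k,u_k)$ satisfies (\ref{renorm}), and this equation passes to the limit as well. \qed

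\section{Proof of Theorem \ref{main}}

Let $0<T_0<T_*$, and use the classical solution on $[0,T_0]$. By (\ref{identity}), the inequality (\ref{ineq}) holds there, and
\begin{equation}\label{slack}
E(T_0)+\vartheta\int_0^{T_0}\V(u)\,dt=E(0)-\sigma_0,\qquad\sigma_0:=\int_0^{T_0}\big(\|\tau(d)\|_2^2+(1-\vartheta)\V(u)\big)dt.
\end{equation}

Suppose first that $\sigma_0=0$. Then $d_0$ is harmonic, so $\vartheta<1$, and hence $\nabla u=0$ on $[0,T_0]$. By conservation of momentum, $u\equiv u_0$ is a constant vector. The solution is then $(\rho_0(x-tu_0),u_0,d_0(x-tu_0))$. This formula defines a global classical solution, and we are done.

Now let $\sigma_0>0$. Choose $\va_k\in(0,1)$ with $\sum_{k\ge0}\va_k\le1$, to be made smaller below. Starting from the classical solution at $T_0$, apply Theorem \ref{thmA} with $\va_k$ successively on the intervals $I_k=(T_0+k,T_0+k+1)$. This is possible because each approximate solution ends in a smooth state with positive density. We obtain a continuous triple $(\rho,u,d)$ on $[T_0,\infty)$ with $\err\le\va_k$ on $I_k$ and
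\begin{equation}\label{chain}
E(t)+\int_{T_0}^t\V(u)\,ds\le E(T_0)+\sum_k\va_k.
\end{equation}

On each $I_k$ apply Theorem \ref{thmB}, with a function $\eta\le\va_k$ that tends to zero at both endpoints. Denote the resulting solution by $(\rho^*,u^*,d^*)$, and set it equal to $(\rho,u,d)$ at the endpoints. By (\ref{weak}), $(\rho^*,\rho^*u^*,d^*)$ is continuous in $L^1$ across the endpoints, and so is $b(\rho^*)$. By (\ref{strong}), (\ref{weak}) and (\ref{chain}), its energy $E^*$ satisfies
$$|E^*(t)-E(t)|\le C\big(\va_k^{1/\gamma}+\va_k^{1/2}\big)\ \mbox{ on }I_k,\qquad\int_{I_k}|\V(u^*)-\V(u)|\,dt\le C\va_k,$$
where $C$ depends only on $E(0)$ and the coefficients. In particular, all terms in the weak formulations are integrable up to the endpoints. The pieces therefore join with each other, and with the classical solution, to a global weak solution in the sense of Definition \ref{def}.

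Finally, choose the $\va_k$ so small that
$$\sum_k\Big((1+C)\va_k+C\va_k^{1/\gamma}+C\va_k^{1/2}\Big)\le\sigma_0.$$
Then $E^*(t)+\int_{T_0}^t\V(u^*)\,ds\le E(T_0)+\sigma_0$ for all $t\ge T_0$. Together with (\ref{slack}) this gives (\ref{ineq}) and completes the proof. \qed

\end{document}
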